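\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\dR}{{\mathbb{R}}}
\newcommand{\dE}{{\mathbb{E}}}
\newcommand{\sL}{{\mathcal{L}}}
\DeclareMathOperator{\var}{var}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Equal Weights for Stochastic Quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A stochastic Chebyshev formula (SCF) of degree $t$ is a list of random points, each with the same prescribed distribution, whose sample mean integrates every polynomial of degree at most $t$ without error. Haber constructed such formulas in 1969, for cubes and for degrees up to 3. We show that they exist in every degree on every convex body, and we find the least number of nodes up to factors that depend only on the dimension $d$. That number has order $t^2$ for an interval, $t^{d+1}$ for a ball and $t^{2d}$ for a polytope. The results hold for a broad class of densities. Our lower bound also applies to deterministic formulas with equal weights, so exact unbiasedness costs at most a constant factor.
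\end{abstract}

\maketitle

\section{Introduction} \label{section:1}

This article is about sampling schemes that combine the main property of Monte Carlo integration with that of classical quadrature. A Monte Carlo average is unbiased for every integrable function. A classical formula is exact for all polynomials up to some degree. We ask whether a plain sample mean can have both properties, and how large the sample must be. Throughout, $K\subset\dR^d$ is a convex body (compact, with nonempty interior), $\mu$ is a probability measure on $K$, and $\Pi_t$ is the space of real polynomials of total degree at most $t$.

\begin{defn}
A \emph{Chebyshev formula} of degree $t$ and size $N$ is a list $x_1,\dots,x_N$ of points of $K$, repetitions allowed, such that
\[
   \frac1N\sum_{k=1}^N P(x_k)=\int P\,d\mu\qquad(P\in\Pi_t).
\]
A \emph{stochastic Chebyshev formula} (SCF) is a random list $X_1,\dots,X_N$ that is almost surely a Chebyshev formula, and in which each $X_k$ has distribution $\mu$.
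\end{defn}

We construct SCF of every degree in \S\ref{section:2}, and in \S\ref{section:3} we show that their size has the best possible order. Two examples indicate why such formulas are wanted.

\begin{exmp} \label{exmp:1}
Given an SCF and $f\in L^2(\mu)$, the mean $\overline f_N=\frac1N\sum_kf(X_k)$ is an unbiased estimate of $\int f\,d\mu$. Its error does not change when an element of $\Pi_t$ is subtracted from $f$. By Jensen's inequality,
\begin{equation}\label{E:var}
   \var\overline f_N\leq\min_{P\in\Pi_t}\int(f-P)^2\,d\mu .
\end{equation}
Thus the best polynomial approximation to $f$ is removed without being computed. For $t=1$ and a symmetric measure, the antithetic pair $X,-X$ of Hammersley and Morton~\cite{HM} is an SCF.
\end{exmp}

\begin{exmp} \label{exmp:2}
Following Haber~\cite{Haber}, cut the unit cube into $m^d$ equal cubes, and place in each an independent copy of a fixed SCF of degree $r-1$. If $f$ has derivatives of order $r$ in $L^2$, then \eqref{E:var} and the Bramble--Hilbert lemma bound the variance of the overall mean by $O(m^{-d-2r})$. With $n$ points in all, the root mean square error is $O(n^{-1/2-r/d})$. No randomized method has a better order~\cite{Bakhvalov}. (Dick's scrambled nets~\cite{Dick} are another source of high order with equal weights, but they are not exact for polynomials.)
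\end{exmp}

Formulas that are both exact and unbiased go back to Ermakov and Zolotukhin~\cite{EZ}, whose weights are random and may be negative. Haber~\cite{Haber} named them stochastic quadrature formulas, and constructed examples with equal weights for cubes in degrees up to 3. Siegel and O'Brien~\cite{SO} gave further formulas of low degree. The subject has lately been revived for the training of neural networks~\cite{TP}, where exact rules of higher degree are computed numerically and their bias is then reduced by optimization~\cite{ML}. As far as we know, the existence of SCF in higher degrees has remained open, even for the uniform distribution on an interval. On a sphere one can apply a random rotation to any Chebyshev formula, but a convex body has no transitive group of symmetries.

More is known about deterministic formulas. Bernstein~\cite{Bernstein} proved that on an interval the least size has order $t^2$. Seymour and Zaslavsky~\cite{SZ} proved existence in great generality, and Kane~\cite{Kane} gave general bounds. The optimal order was found for spheres by Bondarenko, Radchenko and Viazovska~\cite{BRV}, for doubling weights on an interval by Gilboa and Peled~\cite{GP}, and for doubling weights on spheres, balls and simplices by Dai and Feng~\cite{DF}. These results produce individual lists of nodes. They do not prescribe how the nodes are distributed over a family of lists.

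We settle the existence problem for SCF, together with the order of their size, on all convex bodies (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The answer is expressed in a metric of the kind introduced by Dubiner~\cite{Dubiner}. We use an affine invariant form of the version due to Dai and Prymak~\cite{DP}.

\section{Optimal formulas} \label{section:2}

\subsection{Goals} \label{subsection:2.1}

Let $\sL$ be the set of affine functions $\ell$ with $\ell(K)=[0,1]$. A point $y$ lies in $K$ exactly when $\ell(y)\geq0$ for all $\ell\in\sL$. The metric
\[
   \rho(x,y)=\max_{\ell\in\sL}\left|\sqrt{\ell(x)}-\sqrt{\ell(y)}\right|
\]
is at most 1 and induces the usual topology on $K$. Let $B(x,r)\subset K$ denote its closed balls, and put
\[
   \Lambda(t)=\sup_{x\in K}\frac1{\mu(B(x,1/t))}.
\]

\begin{defn} \label{defn:regular}
The measure $d\mu=w\,dx$ is \emph{regular}, with constant $A\geq1$, if
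\begin{enumerate}
\item[(i)] $\mu(B(x,2r))\leq A\,\mu(B(x,r))$ for all $x\in K$ and $r>0$, and
\item[(ii)] $w(y)\leq A\,w(y+v)$ whenever $y$ is interior to $K$ and $y\pm2v\in K$.
\end{enumerate}
\end{defn}

The uniform distribution is regular with $A=4^d$. Indeed, let $z=x+\frac14(y-x)$, and let $a,b,c$ be the values of $\sqrt\ell$ at $x,y,z$. Then $c^2-a^2=(b^2-a^2)/4$ and $c\geq b/2$, so $|c-a|\leq|b-a|/2$. Hence $y\mapsto z$ maps $B(x,2r)$ into $B(x,r)$, as observed in~\cite{DP}. More generally, let $w=\prod\varphi_j^{\beta_j}$, with nonnegative concave functions $\varphi_j$ and exponents $\beta_j\geq0$. Then $\varphi_j(z)\geq\varphi_j(y)/4$, and in (ii) we have $\varphi_j(y+v)\geq\varphi_j(y)/2$. So $\mu$ is regular with $A=4^{d+\sum\beta_j}$.

From now on $\mu$ is regular. The letters $c$ and $C$, with or without subscripts, denote positive constants depending only on $d$ and $A$, unless other parameters are indicated. Our goal is an SCF of degree $t$ and any size $N\geq C\Lambda(t)$.

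Most of the nodes will come from a stratified sample (\S\ref{subsection:2.3}), which has exactly the distribution that we ask of it but only approximately the right moments. A small fraction of the nodes will be moved, in pairs, to make the moments exact (\S\ref{subsection:2.4}). We cannot compute the distribution of the moved nodes, but we can bound its density. That bound is enough to cancel the resulting bias (\S\ref{subsection:2.5}). We begin with the estimates for polynomials that these steps require.

\subsection{Polynomials on a convex body} \label{subsection:2.2}

In this subsection $t\geq1$ may be any real number. Let $g$ be the centroid of $K$. The classical Minkowski--Radon inequality says that $\ell(g)\geq1/(d+1)$ for $\ell\in\sL$. Write $\ell'$ for the linear part of $\ell$, and put $h=1/t$,
\begin{gather*}
   \delta(x,y)=t\rho(x,y),\qquad
   |v|_x=\max_{\ell\in\sL}\frac{|\ell'(v)|}{h\sqrt{\ell(x)}+h^2},\\
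   K_\theta=\{x:\ell(x)\geq\theta h^2\text{ for all }\ell\in\sL\}.
\end{gather*}
Let $T_x$ be the positive definite matrix that maps the Euclidean unit ball onto the John ellipsoid of the norm $|\cdot|_x$. It is continuous in $x$, and
\begin{equation}\label{E:john}
   |T_xu|_x\leq|u|\leq\sqrt d\,|T_xu|_x\qquad(u\in\dR^d).
\end{equation}

\begin{lem} \label{lem:geometry}
Let $x,y\in K$, $\delta=\delta(x,y)$ and $a=|y-x|_x$.
\begin{enumerate}
\item[(a)] $|v|_y\leq(1+\delta)|v|_x$ for all $v$.
\item[(b)] $a\leq\delta(2+\delta)$ and $\delta\leq a+\sqrt a$.
\item[(c)] Let $0<r\leq1$ and $\theta=r^2/(64(d+1))$. Every $\delta$--ball of radius $r$ contains a $\delta$--ball of radius $\sqrt\theta$ that lies in $K_\theta$.
\item[(d)] If $0<\theta\leq1$, $y\in K_\theta$ and $|v|_y\leq\theta/4$, then $y\pm2v\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $\sqrt{\ell(x)}\leq\sqrt{\ell(y)}+h\delta$. The first half of (b) follows from $|\ell(y)-\ell(x)|\leq h\delta(2\sqrt{\ell(x)}+h\delta)$. For the second half, assume $\delta>0$ and take an $\ell$ that attains $\rho(x,y)$. The sum $\sqrt{\ell(x)}+\sqrt{\ell(y)}$ is at least $\sqrt{\ell(x)}$ and at least $h\delta$. Dividing $|\ell(y)-\ell(x)|\leq ah\sqrt{\ell(x)}+ah^2$ by this sum gives $\delta\leq a+a/\delta$, whence $\delta\leq a+\sqrt a$.

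For (c), let $x$ be the center, $s=r^2/16$ and $x'=x+sh^2(g-x)$. Then $|x'-x|_x\leq s$, so $\delta(x,x')\leq r/2$. Also $\ell(x')\geq4\theta h^2$ for all $\ell$. The $\delta$--ball of radius $\sqrt\theta$ about $x'$ therefore has both properties. In (d) we have $h\sqrt{\ell(y)}+h^2\leq2\ell(y)/\theta$, so $|\ell'(2v)|\leq\ell(y)$ for all $\ell$.
\end{proof}

The next two lemmas are variants of the Bernstein inequality and of the fast decreasing polynomials in \cite{Dubiner,DP}. We prove the forms that we need.

\begin{lem} \label{lem:bernstein}
If $Q$ is a polynomial of degree at most $Lt$ and $|Q|\leq1$ on $K$, then
\[
   |Q(x+v)-Q(x)|\leq C(d,L)\,|v|_x\qquad(x\in K,\ |v|_x\leq1).
\]
\end{lem}

\begin{proof}
By Cauchy's estimate it suffices to bound $Q(x+zv)$ for $|v|_x=1$ and complex $|z|\leq2$. Let $\lambda=1/(4(d+1))$ and
\[
   \Gamma(u,s)=x+\lambda tuv+\tfrac14(u^2+s)(g-x).
\]
For real $u,s$ with $|u|\leq1$ and $h^2/2\leq s\leq1$, and for $\ell\in\sL$,
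\[
   \ell(\Gamma(u,s))\geq\tfrac12\ell(x)+\lambda\left(u^2+\tfrac12h^2\right)
      -\lambda|u|\left(\sqrt{\ell(x)}+h\right)\geq0,
\]
by the inequality of arithmetic and geometric means. So $|Q\circ\Gamma|\leq1$ on this rectangle. The degree of $Q\circ\Gamma$ in each variable is at most $2Lt$.

Bernstein's lemma states that a complex polynomial of degree $m$, bounded by 1 on $[-1,1]$, is bounded at $\xi\in\mathbb C$ by $\max_\pm|\xi\pm\sqrt{\xi^2-1}|^m$. This bound is $O(1)$ when $|\xi|=O(1/m)$, and also when $|\xi+1|=O(1/m^2)$. Apply it in each variable in turn, at $u=z/(\lambda t)$ and $s=-u^2$. There $\Gamma(u,s)=x+zv$.
\end{proof}

\begin{lem} \label{lem:needle}
For each integer $p\geq1$ and each $x\in K$ there is a polynomial $R$ of degree at most $L(d,p)\,t$ such that $R(x)=1$ and
\[
   0\leq R(y)\leq4^p(1+\delta(x,y))^{-p}\qquad(y\in K).
\]
\end{lem}

\begin{proof}
For each $k\geq1$ with $r=2^k/t\leq1$, consider the shell $\{y:r\leq\rho(x,y)<2r\}$. Since Lebesgue measure is doubling, the shell is covered by at most $C(d)$ balls $B(y,r/2)$ centered in it. For each of these balls there is an $\ell\in\sL$ such that $|\sqrt\ell-\sigma|\geq r/2$ on the ball, where $\sigma=\sqrt{\ell(x)}$.

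Choose an odd integer $m\in[8/r,10/r]$. The function
\[
   \phi(u)=\left(\frac{\sin(m\arcsin u)}{mu}\right)^2
\]
is an even polynomial with $\phi(0)=1$, and $0\leq\phi(u)\leq\min(1,(mu)^{-2})$ on $[-1,1]$. The expression
\[
   1-\left(1-\phi\Big(\frac{\sqrt\ell-\sigma}2\Big)\right)
     \left(1-\phi\Big(\frac{\sqrt\ell+\sigma}2\Big)\right)
\]
is even in $\sqrt\ell$, so it is a polynomial in $\ell$, of degree at most $2m$. It takes values in $[0,1]$ on $K$, equals 1 at $x$, and is at most $1/2$ on the ball. Raise it to the power $kp$, and let $R$ be the product over all balls in all shells. Then $0\leq R\leq1$ on $K$, and $R\leq2^{-kp}$ on the $k$th shell. The degree is at most $C(d)\sum_kkp\,2^{-k}t$.
\end{proof}

Let $q$ be the least integer with $2^q\geq2A$. Summing over dyadic shells gives
\begin{equation}\label{E:shells}
   \int(1+\delta(x,y))^{-q}\,d\mu(y)\leq C\mu(B(x,1/t)).
\end{equation}
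For $P\in\Pi_t$ we measure the gradient by
\begin{gather*}
   D(x)=\max_{|v|_x\leq1}|\partial_vP(x)|,\qquad
   D^*(x)=\max_{y\in K}\frac{D(y)}{(1+\delta(x,y))^q},\\
   \|P\|=\int D^*\,d\mu .
\end{gather*}
Here $D^*$ is a maximal function of Peetre's type~\cite{Peetre}, and $\|\cdot\|$ is a norm on $\Pi_t$ modulo constants. Clearly $D\leq D^*$, and
\begin{equation}\label{E:slow}
   D^*(y)\leq(1+\delta(x,y))^qD^*(x).
\end{equation}

\begin{prop} \label{prop:gradient}
There are constants $c_0,c_1,\theta\in(0,1]$, depending only on $d$ and $A$, such that $\mu(K_\theta)\geq c$ and, for all $P\in\Pi_t$ and $x,y\in K$,
\begin{align}
   |\partial_vP(x+u)-\partial_vP(x)|&\leq C|u|_x|v|_xD^*(x)&&(|u|_x\leq c_0),\label{E:second}\\
   |P(y)-P(x)|+|D(y)-D(x)|&\leq C\delta(x,y)D^*(x)&&(\delta(x,y)\leq c_1),\label{E:first}\\
   \|P\|&\leq C\int_{K_\theta}D\,d\mu.\label{E:maximal}
\end{align}
\end{prop}

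\begin{proof}
Let $|v|_x=1$ and $Q=\partial_vP$. By Lemma~\ref{lem:geometry}(a),
\[
   |Q(y)|\leq D^*(x)(1+\delta(x,y))^{q+1}\qquad(y\in K).
\]
Take $R$ from Lemma~\ref{lem:needle} with $p=q+1$. On $K$ we have $|R|\leq C$ and $|QR|\leq CD^*(x)$, so Lemma~\ref{lem:bernstein} applies to multiples of both. In particular $R(x+u)\geq1/2$ when $|u|_x\leq c_0$. Now \eqref{E:second} follows from the identity
\[
   R(x+u)\big(Q(x+u)-Q(x)\big)=(QR)(x+u)-(QR)(x)+Q(x)\big(1-R(x+u)\big).
\]

Let $c_1=c_0/3$ and $\delta=\delta(x,y)\leq c_1$, so that $|y-x|_x\leq3\delta\leq c_0$. Integration along the segment from $x$ to $y$ gives the bound for $P$ in \eqref{E:first}. The number $\max_{|v|_x\leq1}|\partial_vP(y)|$ is within $C\delta D^*(x)$ of $D(x)$ by \eqref{E:second}, and within a factor $1+\delta$ of $D(y)$ by Lemma~\ref{lem:geometry}(a). This gives the bound for $D$.

For \eqref{E:maximal}, fix $x$ and let $y$ attain the maximum that defines $D^*(x)$. Then $D^*(y)\leq D(y)$ by \eqref{E:slow}. By \eqref{E:first}, $D\geq D(y)/2$ on a $\delta$--ball about $y$ of some radius $c_2\leq1$. Lemma~\ref{lem:geometry}(c), with $r=c_2$, supplies $\theta$ and a $\delta$--ball $B'\subset K_\theta$ of radius $\sqrt\theta$ inside it. For $z\in B'$, doubling gives $\mu(B')\geq c\mu(B(z,1/t))$, and $1+\delta(x,z)\leq2(1+\delta(x,y))$. Averaging over $B'$, we obtain
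\[
   D^*(x)\leq C\int_{K_\theta}\frac{D(z)}{\mu(B(z,1/t))}\,(1+\delta(x,z))^{-q}\,d\mu(z).
\]
Integrate in $x$ and use \eqref{E:shells}. Finally, $K_\theta$ contains $B(g,1/(2\sqrt{d+1}))$, whose measure is at least $c$ by doubling.
\end{proof}

For the rest of this section $t$ is a positive integer and $\theta$ has the value just found.

\subsection{Stratification} \label{subsection:2.3}

The \emph{intensity} of a random list is the measure that assigns to each Borel set the expected number of entries in it. The following lemma uses systematic sampling, as in Madow~\cite{Madow}, to round the numbers of points in the strata.

\begin{lem} \label{lem:strata}
Let $0<\kappa\leq c_1/2$ and $N\geq C(\kappa,d,A)\Lambda(t)$. Let $\nu$ be a measure with $0\leq\nu\leq2N\mu$ whose total mass is a positive integer $n$. There is a random list $x_1,\dots,x_n$ with intensity $\nu$ such that almost surely, for all $P\in\Pi_t$ and for both $F=P$ and $F=D$,
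\begin{equation}\label{E:strata}
   \left|\sum_iF(x_i)-\int F\,d\nu\right|\leq C\kappa N\|P\|,\qquad
   \sum_iD^*(x_i)\leq CN\|P\|.
\end{equation}
The constant in \eqref{E:strata} does not depend on $\kappa$.
\end{lem}

\begin{proof}
Take a maximal set of points $z_j$ with mutual $\delta$--distances greater than $\kappa$. Partition $K$ into Borel cells $S_j$ by assigning each point to a nearest $z_j$. The cell $S_j$ lies between the $\delta$--balls of radii $\kappa/2$ and $\kappa$ about $z_j$. By doubling and the assumption on $N$ we have $N\mu(S_j)\geq1$. Hence $\nu(S_j)+1\leq3N\mu(S_j)$, and \eqref{E:slow} gives
\begin{equation}\label{E:cells}
   \sum_j(\nu(S_j)+1)D^*(z_j)\leq CN\|P\|.
\end{equation}

Join $z_j$ to $z_k$ when $\delta(z_j,z_k)\leq2\kappa$. This graph is connected because $K$ is. Choose a rooted spanning tree and number its vertices in depth--first order. Then each vertex $j$, together with its descendants, forms a block $I_j$ of consecutive indices.

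Divide $[0,n)$ into consecutive intervals of lengths $\nu(S_j)$. Let $U$ be uniform on $[0,1)$, and let $n_j$ count the points of $U+\mathbb Z$ in the $j$th interval. Then $\dE n_j=\nu(S_j)$. The differences $e_j=n_j-\nu(S_j)$ add up to zero, and their sum over any block of consecutive indices lies in $[-1,1]$. For each $j$, draw $n_j$ points from the normalized restriction of $\nu$ to $S_j$. The resulting list has intensity $\nu$. The second inequality in \eqref{E:strata} follows from \eqref{E:slow} and \eqref{E:cells}.

By \eqref{E:first} and \eqref{E:cells}, replacing $F$ by $F(z_j)$ on each $S_j$ changes the sum and the integral in \eqref{E:strata} by at most $C\kappa N\|P\|$. If $j'$ denotes the parent of $j$, the remaining error is
\[
   \sum_je_jF(z_j)=\sum_{j\neq\mathrm{root}}\Big(\sum_{k\in I_j}e_k\Big)\big(F(z_j)-F(z_{j'})\big).
\]
The same two estimates bound this by $C\kappa N\|P\|$.
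\end{proof}

\subsection{Moving pairs} \label{subsection:2.4}

As in~\cite{BRV}, a lower bound for sampled gradients will let us correct a small quadrature error by small displacements. Here the corrections must also depend slowly on a parameter. We obtain this from the iteration of Graves~\cite{Graves}.

\begin{lem} \label{lem:path}
Let $Z$ be a finite--dimensional normed space, and let $J:\dR^m\to Z$ be a linear map under which every $z$ has a preimage $b$ with $\|b\|_\infty\leq\|z\|$. Suppose that $\Phi:[-\eta,\eta]^m\times[2\eta,3\eta]\to Z$ satisfies $\|\Phi(0,2\eta)\|\leq\eta/4$ and
\[
   \|\Phi(b,\zeta)-\Phi(b',\zeta')-J(b-b')\|\leq\tfrac14\max\big(\|b-b'\|_\infty,|\zeta-\zeta'|\big).
\]
Then there is a path $b:[2\eta,3\eta]\to[-\eta,\eta]^m$ with $\Phi(b(\zeta),\zeta)=0$ and
\[
   \|b(\zeta)-b(\zeta')\|_\infty\leq\tfrac13|\zeta-\zeta'|.
\]
\end{lem}

\begin{proof}
Suppose $\|\Phi(b,\zeta)\|\leq r$ and $\|b\|_\infty+4r/3\leq\eta$. Subtract from $b$ a preimage of $\Phi(b,\zeta)$ of norm at most $r$. The residual drops to at most $r/4$. Repeating this step, we converge to a zero of $\Phi(\cdot,\zeta)$ within $4r/3$ of $b$.

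In particular there is a zero for $\zeta=2\eta$ with $\|b\|_\infty\leq\eta/3$. Increase $\zeta$ in $k$ steps of length $\eta/k$. Each step creates a residual of at most $\eta/(4k)$, which is removed by changing $b$ by at most $\eta/(3k)$. Throughout, $\|b\|_\infty\leq2\eta/3$. Interpolate linearly, let $k\to\infty$, and apply the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{lem} \label{lem:spread}
Let $0<\eta\leq\theta/16$, let $e$ be uniform on the Euclidean unit sphere, and let $\psi\geq0$ be a Borel function on $K$. Then
\[
   \frac1\eta\,\dE\int_{K_\theta}\int_\eta^{4\eta}\psi(y+sT_ye)\,ds\,d\mu(y)\leq C_1\int\psi\,d\mu,
\]
where $C_1$ does not depend on $\eta$.
\end{lem}

\begin{proof}
Let $V(y)$ be the volume of the unit ball of $|\cdot|_y$. By \eqref{E:john} it is comparable to $\det T_y$. In polar coordinates, the left side is therefore at most\[
   C\int_{K_\theta}\int_{|x-y|_y\leq4\eta}\frac{\psi(x)\,w(y)}{\eta^dV(y)}\,dx\,dy.
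\]
Consider a pair $(x,y)$ in this range. By Lemma~\ref{lem:geometry}(d) and regularity, $x\in K$ and $w(y)\leq Aw(x)$. Also $\delta(x,y)\leq2$, so the norms $|\cdot|_x$ and $|\cdot|_y$ agree within a factor 3. Hence $V(y)\geq3^{-d}V(x)$, and for fixed $x$ the point $y$ is confined to a set of volume $(12\eta)^dV(x)$. Integrate first in $y$.
\end{proof}

\begin{rem}
We shall use pairs of nodes of the form $y+(b\pm\zeta)v$. Changing $b$ moves the midpoint of a pair and affects the moments to first order. Changing $\zeta$ keeps the sum of the pair fixed. Resampling a pair with fixed sum in order to obtain a density is the redistribution technique of Bubenik and Holbrook~\cite{BH}, who treat degree 1 on an interval. In higher degrees it does disturb the moments, but only to second order. The correction $b$ can therefore be made to vary too slowly to cancel the randomness of $\zeta$.
\end{rem}

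Call a bounded Borel function $f$ \emph{neutral} if $\int fP\,d\mu=0$ for all $P\in\Pi_t$.

\begin{prop} \label{prop:approx}
There is a constant $C_2$ with the following property. If $N\geq C_2\Lambda(t)$ and $f$ is neutral with $|f|\leq1/2$, then there is a random Chebyshev formula of degree $t$ and size $N$ with intensity $N(1+f+\tilde f)\mu$, where $\tilde f$ is neutral and $|\tilde f|\leq1/4$.
\end{prop}

\begin{proof}
Since $\mu(K_\theta)\geq c$, we can fix $\alpha=\alpha(d,A)>0$ such that
\begin{equation}\label{E:alpha}
   \max(2d,3dC_1)\,\frac{\alpha}{\mu(K_\theta)}\leq\frac14 .
\end{equation}
Small constants $\eta$ and $\kappa$ will be chosen below, in that order, with $4\eta\leq\min(c_0,\theta/4)$. Last of all we choose $C_2$ so that Lemma~\ref{lem:strata} applies and $n=\lfloor\alpha N\rfloor\geq\alpha N/2$. Constants written $c$ or $C$ in this proof do not depend on $\eta$ or $\kappa$.

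Define the measures
\[
   \sigma=\frac n{\mu(K_\theta)}\,\mu|_{K_\theta},\qquad \nu=N(1+f)\mu-2d\sigma .
\]
They lie between $0$ and $2N\mu$, and their masses are $n$ and $N-2dn$. By Lemma~\ref{lem:strata}, draw a list $(y_i)$ with intensity $\sigma$ and a list $(x_k)$ with intensity $\nu$. Independently, draw an orthonormal basis $e_1,\dots,e_d$ from Haar measure on the orthogonal group, and put $v_{il}=T_{y_i}e_l$.

For $b=(b_{il})\in[-\eta,\eta]^{dn}$ and $\zeta\in[2\eta,3\eta]$, consider the $N$ nodes
\begin{equation}\label{E:nodes}
   x_k\quad(k\leq N-2dn),\qquad y_i+(b_{il}\pm\zeta)v_{il}\quad(i\leq n,\ l\leq d).
\end{equation}
They lie in $K$ by Lemma~\ref{lem:geometry}(d). Let $Z$ be the space of linear functionals on $\Pi_t$ that vanish on constants. Define elements of $Z$ by
\begin{align*}
   \Phi(b,\zeta)P&=\sum_kP(x_k)+\sum_{i,l,\pm}P\big(y_i+(b_{il}\pm\zeta)v_{il}\big)-N\int P\,d\mu,\\
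   (Jb)P&=2\sum_{i,l}b_{il}\,\partial_{v_{il}}P(y_i).
\end{align*}

We check the hypotheses of Lemma~\ref{lem:path}. By \eqref{E:john}, \eqref{E:strata} and \eqref{E:maximal},
\[
   \max_{\|b\|_\infty\leq1}(Jb)P\geq\frac2{\sqrt d}\sum_iD(y_i)\geq(c\alpha-C\kappa)N\|P\|\geq\gamma N\|P\|,
\]
where $\gamma=c\alpha/2$ and $\kappa$ is small enough. Give $Z$ the norm dual to $\gamma N\|\cdot\|$. The last inequality compares support functions, and shows that the image of the unit cube under $J$ contains the unit ball of $Z$. This is the hypothesis on $J$.

By \eqref{E:second}, the derivative of
\[
   s\mapsto P(y_i+sv_{il})-s\,\partial_{v_{il}}P(y_i)
\]
is at most $C\eta D^*(y_i)$ in absolute value for $|s|\leq4\eta$. The terms linear in $\zeta$ cancel within each pair. Summing over the pairs and using the second part of \eqref{E:strata}, we find
\[
   \|\Phi(b,\zeta)-\Phi(b',\zeta')-J(b-b')\|\leq\frac{C\eta}\gamma\max\big(\|b-b'\|_\infty,|\zeta-\zeta'|\big).
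\]
Since $f$ is neutral, $N\int P\,d\mu=\int P\,d\nu+2d\int P\,d\sigma$. The same derivative estimate and both parts of \eqref{E:strata} therefore give
\[
   \|\Phi(0,2\eta)\|\leq\frac{C(\kappa+\eta^2)}\gamma .
\]
Take $\eta$ small compared with $\gamma$, and then $\kappa$ small compared with $\gamma\eta$. Lemma~\ref{lem:path} now provides a path $b(\cdot)$.

The paths with the properties listed in that lemma form a compact subset of the space of continuous paths, and this set has closed graph as a function of the data $(x_k),(y_i),(e_l)$. By the Kuratowski--Ryll-Nardzewski theorem we may select $b(\cdot)$ as a Borel function of the data. Finally let $\zeta$ be uniform on $[2\eta,3\eta]$, independently of the data, and put $b=b(\zeta)$ in \eqref{E:nodes}. The result is a random Chebyshev formula.

It remains to bound the intensity $\tau$ of the $2dn$ paired nodes. Given the data, the function $\zeta\mapsto\zeta\pm b_{il}(\zeta)$ takes values in $[\eta,4\eta]$, and its difference quotients are at least $2/3$. Its value therefore has a conditional density of at most $3/(2\eta)$. For Borel $\psi\geq0$ it follows that
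\begin{align*}
   \int\psi\,d\tau&\leq\frac3{2\eta}\,\dE\sum_{i,l,\pm}\int_\eta^{4\eta}\psi(y_i\pm sT_{y_i}e_l)\,ds\\
   &\leq\frac{3dC_1n}{\mu(K_\theta)}\int\psi\,d\mu .
\end{align*}
The second step uses Lemma~\ref{lem:spread}: each $\pm e_l$ is uniform on the sphere and is independent of the list $(y_i)$, whose intensity is $\sigma$.

By \eqref{E:alpha}, both $\tau$ and $2d\sigma$ lie between $0$ and $N\mu/4$. The total intensity $\nu+\tau$ thus equals $N(1+f+\tilde f)\mu$ with $|\tilde f|\leq1/4$. Taking expectations in the identities that define a Chebyshev formula shows that $f+\tilde f$ is neutral. Hence $\tilde f$ is neutral.
\end{proof}

\subsection{Exact marginals} \label{subsection:2.5}

In Proposition~\ref{prop:approx} the bias that we may prescribe is twice as large as the bias that we cannot control. Each random formula can therefore be corrected by a second one, used half as often.

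\begin{thm} \label{thm:upper}
Let $\mu$ be a regular measure, with constant $A$, on a convex body in $\dR^d$. There is a constant $C_2=C_2(d,A)$ such that, for all integers $t\geq1$ and $N\geq C_2\Lambda(t)$, the measure $\mu$ has an SCF of degree $t$ and size $N$. For the uniform distribution, $C_2$ depends only on $d$.
\end{thm}

\begin{proof}
Put $f_0=0$. Given a neutral $f_k$ with $|f_k|\leq1/2$, let $\vec X^{(k)}$ and $\tilde f_k$ be supplied by Proposition~\ref{prop:approx}, and put $f_{k+1}=-2\tilde f_k$. This function is again neutral and bounded by $1/2$.

Choose $k\geq0$ with probability $2^{-k-1}$ and use the list $\vec X^{(k)}$. This is a random Chebyshev formula. The density of its intensity with respect to $N\mu$ is
\[
   \sum_{k\geq0}2^{-k-1}\left(1+f_k-\tfrac12f_{k+1}\right)=1+\tfrac12f_0=1 .
\]
After an independent uniform permutation of the list, each entry has distribution~$\mu$.
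\end{proof}

In particular, the scheme of Example~\ref{exmp:2} is available for every $r$ and $d$. We have not tried to optimize $C_2$, and for a single SCF we claim no variance bound beyond \eqref{E:var}.

\section{Bernstein's obstruction} \label{section:3}

On an interval, the size $t^2$ is forced by the endpoints. Some node must lie close to an endpoint, and a node in that position can carry little weight. The same mechanism operates on every convex body, at a point where $B(x,1/t)$ has nearly the least measure. It does not involve randomness.

\begin{thm} \label{thm:lower}
Let $\mu$ be a regular measure, with constant $A$, on a convex body in $\dR^d$. Every Chebyshev formula of degree $t\geq1$ has size at least $c(d,A)\Lambda(t)$. Consequently, the least size of an SCF and the least size of a Chebyshev formula both lie between $c\Lambda(t)$ and $C\Lambda(t)$.
\end{thm}

Before the proof we evaluate $\Lambda(t)$ for some uniform distributions. Doubling with $A=4^d$ gives $\Lambda(t)\leq(2t)^{2d}$ for every $K$. If $x$ is a vertex of a polytope, then $B(x,1/t)$ lies in $d$ slabs $\{0\leq\ell\leq t^{-2}\}$ with independent normals. So $\Lambda(t)$ has order $t^{2d}$ for each fixed polytope. The case $d=1$ is the interval.

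For the Euclidean unit ball, $\sL$ consists of the functions $(1-u\cdot x)/2$ with $|u|=1$. If $u_\perp$ is the component of $u$ orthogonal to a diameter through $x$, then $1-u\cdot x\geq|u_\perp|^2/2$. So the unit ball of $|\cdot|_x$ contains a box with one side $ct^{-2}$ and $d-1$ sides $ct^{-1}$. By parts (b), (c) and (d) of Lemma~\ref{lem:geometry}, every $B(x,1/t)$ has volume at least $ct^{-d-1}$. For $x$ on the boundary, $B(x,1/t)$ lies in a cap of height $2t^{-2}$, whose volume has the same order. Hence $\Lambda(t)$ has order $t^{d+1}$.

We turn to the proof. Let $L\geq2$ be at least the constant of Lemma~\ref{lem:needle} for $p=q+4$. If $t<2L$, then $\Lambda(t)\leq C$ by doubling, and the bound is trivial. So assume $t\geq2L$. From here on we use the notation of \S\ref{subsection:2.2} with $t_0=t/(2L)$ in place of $t$, and we put $m(x)=\mu(B(x,1/t_0))$.

For $x\in K$, let $R_x$ be the polynomial of Lemma~\ref{lem:needle} for $p=q+4$. Its degree is at most $t/2$. By Lemmas~\ref{lem:bernstein} and~\ref{lem:geometry}(b), $R_x\geq1/2$ on a $\delta$--ball of radius $c$ about $x$. Together with doubling and \eqref{E:shells}, this gives
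\begin{equation}\label{E:mass}
   \int R_x\,d\mu\geq c\,m(x),\qquad
   \int R_x(y)(1+\delta(x,y))^4\,d\mu(y)\leq C\,m(x).
\end{equation}

\begin{prop} \label{prop:cover}
For each $x\in K$, every Chebyshev formula of degree $t$ has a node $y$ with $\delta(x,y)\leq C$.
\end{prop}

\begin{proof}
The quadratic polynomial $H(y)=|T_x^{-1}(y-x)|^2$ satisfies
\[
   |y-x|_x^2\leq H(y)\leq d\,(1+\delta(x,y))^4\qquad(y\in K),
\]
by \eqref{E:john} and Lemma~\ref{lem:geometry}(b). By \eqref{E:mass} there is a constant $C_3$ such that $(C_3-H)R_x$ has positive integral. Its degree is at most $t/2+2\leq t$, so it is positive at some node $y$. Since $R_x(y)\geq0$, we have $H(y)<C_3$. Now Lemma~\ref{lem:geometry}(b) bounds $\delta(x,y)$.
\end{proof}

Given a Chebyshev formula of size $N$ and a point $x\in K$, let $y$ be the node just found. The polynomial $R_y$ is nonnegative on $K$ and equals 1 at $y$. By exactness, \eqref{E:mass} and doubling,
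\[
   \frac1N\leq\int R_y\,d\mu\leq C\,m(y)\leq C\mu(B(x,1/t)).
\]
As $x$ is arbitrary, $N\geq c\Lambda(t)$. Almost every outcome of an SCF is a Chebyshev formula, so the remaining assertion follows from Theorem~\ref{thm:upper}. The proof of Theorem~\ref{thm:lower} is complete. \qed

\end{document}
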